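\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\eb{{\mathbf e}}
\def\kb{{\mathbf k}}
\def\nb{{\mathbf n}}
\def\xb{{\mathbf x}}
\def\zb{{\mathbf z}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Sc{{\mathcal S}}
\DeclareMathOperator{\CT}{CT}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Locally anti-blocking polytopes and $\gamma$-positivity]{Locally anti-blocking reflexive polytopes and the failure of $\gamma$-positivity}
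\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya expressed the $h^*$-polynomial of a locally anti-blocking lattice polytope as an average over the orthants, and conjectured that it is $\gamma$-positive whenever the polytope is reflexive. We show that this conjecture is false in every dimension $d\ge 222$. The counterexamples are unconditional polytopes of perfect graphs with stability number three, which is the least possible. In the other direction, we prove that $\gamma_1,\gamma_2,\gamma_3$ are always nonnegative, and that $\gamma$-positivity holds for Artemis graphs and for incomparability graphs.
\end{abstract}

\maketitle

\section*{Introduction}

A \textit{lattice polytope} is the convex hull of finitely many points of $\ZZ^d$. A $d$-dimensional lattice polytope in $\RR^d_{\ge0}$ is \textit{anti-blocking} if it contains the box $\prod_i[0,x_i]$ for each of its points $\xb$. A lattice polytope is \textit{locally anti-blocking} if, for every $\varepsilon\in\{-1,1\}^d$, its intersection with the closed orthant $\RR^d_\varepsilon$ of sign pattern $\varepsilon$ becomes anti-blocking after changing the signs of coordinates. The basic examples come from graphs. If $\Qc_G$ is the stable set polytope of a graph $G$ on $[d]=\{1,\dots,d\}$, then the union $\Qc_G^\pm$ of its $2^d$ images under sign changes is a locally anti-blocking polytope, called the \textit{unconditional polytope} of $G$. Kohl, Olsen and Sanyal \cite{KOS} proved that a locally anti-blocking lattice polytope $\Pc$ is reflexive exactly when there are perfect graphs $G_\varepsilon$ on $[d]$ such that
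\begin{equation}\label{eq:pieces}
\Pc\cap\RR^d_\varepsilon=\Qc_{G_\varepsilon}^\pm\cap\RR^d_\varepsilon\qquad\text{for all }\varepsilon\in\{-1,1\}^d .
\end{equation}
In that case the $h^*$-polynomial has a unique expansion
\[
h^*(\Pc,t)=\sum_{0\le k\le d/2}\gamma_k(\Pc)\,t^k(1+t)^{d-2k},
\]
and it is called \textit{$\gamma$-positive} if all the $\gamma_k(\Pc)$ are nonnegative.

The main theorem of Ohsugi and Tsuchiya \cite{OT} shows that $h^*(\Pc,t)$ is the average of the polynomials $h^*(\Qc_{G_\varepsilon}^\pm,t)$. Together with their results in \cite{ecp,OTinterior}, it gives $\gamma$-positivity when each $G_\varepsilon$ is a comparability graph or the complement of a bipartite graph \cite[Corollary 3.2]{OT}. They proposed that no hypothesis is needed.

\begin{Conjecture}[{\cite[Conjecture 3.3]{OT}}]\label{conj}
If $\Pc$ is locally anti-blocking and reflexive, then $\gamma_k(\Pc)\ge0$ for all $k$.
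\end{Conjecture}

A second conjecture of \cite{OT}, on symmetric edge polytopes of type A, was recently disproved by Ferroni \cite{Ferroni}. That work does not treat Conjecture~\ref{conj}, which to our knowledge has remained open.

In the present paper, we settle Conjecture~\ref{conj}. First, we compute the last $\gamma$-coefficient for a family of perfect graphs and find that it can be negative. For integers $r,s\ge1$, put
\[
A(r,s)=\sum_{k\ge0}\binom rk\binom{r+k}k\binom sk\binom{s+k}k,\quad
B(r,s)=\binom{r+s-1}s\sum_{k\ge0}\binom{r-1}k\binom sk\binom{2k}k .
\]

\begin{Theorem}\label{thm:counter}
For all $r,s\ge1$, there is a perfect graph $G_{r,s}$ with $d=4r+8s-6$ vertices and stability number $3$ such that
\[
\gamma_{d/2}(\Qc^\pm_{G_{r,s}})=2^d\bigl(A(r,s)-B(r,s)\bigr).
\]
This number is negative for $(r,s)=(31,13)$. In particular, Conjecture~\ref{conj} is false in dimension $222$.
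\end{Theorem}

Counterexamples in all larger dimensions, and with arbitrarily many negative $\gamma$-coefficients, follow from this (Corollary~\ref{cor:many}).

Second, we enlarge the range in which the conjecture is true. A graph is \textit{Artemis} if it has no odd hole, no antihole of length at least $5$ and no prism as an induced subgraph. This class contains all comparability, chordal, weakly chordal, Meyniel and perfectly orderable graphs (see \cite{MT}).

\begin{Theorem}\label{thm:positive}
Let $\Pc\subset\RR^d$ be a locally anti-blocking reflexive polytope, with graphs $G_\varepsilon$ as in \eqref{eq:pieces}.
\begin{itemize}
\item[(a)] If each $G_\varepsilon$ is an Artemis graph or the incomparability graph of a poset, then $h^*(\Pc,t)$ is $\gamma$-positive.
\item[(b)] In general, $\gamma_k(\Pc)\ge0$ for $k\le3$. In particular, Conjecture~\ref{conj} is true for $d\le7$.
\end{itemize}
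\end{Theorem}

Complements of bipartite graphs are incomparability graphs, so part (a) extends both families of \cite[Corollary 3.2]{OT}. They are also exactly the perfect graphs of stability number at most $2$, so the stability number in Theorem~\ref{thm:counter} cannot be lowered. Moreover, $G_{r,s}$ has no odd hole and no prism, so the condition on antiholes cannot be dropped from part (a) (Remark~\ref{rem:sharp}).

The paper is arranged as follows. Section~\ref{sec:prelim} collects the facts we use on $h^*$-polynomials and perfect graphs. In Section~\ref{sec:local}, we express the $\gamma$-coefficients through local $h^*$-polynomials of induced subgraphs. We prove Theorem~\ref{thm:counter} in Section~\ref{sec:counter} and Theorem~\ref{thm:positive} in Section~\ref{sec:positive}.

\section{Ehrhart theory and perfect graphs}\label{sec:prelim}

In this section, we fix notation and recall known results. The \textit{$h^*$-polynomial} of a $d$-dimensional lattice polytope $\Pc\subset\RR^d$ is defined by
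\[
\sum_{m\ge0}|m\Pc\cap\ZZ^d|\,t^m=\frac{h^*(\Pc,t)}{(1-t)^{d+1}} .
\]
The polytope is \textit{reflexive} if it has the origin in its interior and its polar is a lattice polytope. Then $t^dh^*(\Pc,1/t)=h^*(\Pc,t)$ by \cite{hibi}, and so the numbers $\gamma_k(\Pc)$ are defined. We call $\sum_k\gamma_k(\Pc)t^k$ the \textit{$\gamma$-polynomial} of $\Pc$.

All graphs are finite and simple. Let $G$ be a graph with vertex set $V$. We write $\overline G$ for its complement and $G_J$ for the subgraph induced on $J\subset V$. The \textit{stable set polytope} $\Qc_G\subset\RR^V$ is the convex hull of the indicator vectors of the stable sets, and the \textit{stability number} is the largest size of a stable set. Let $\NN=\{0,1,2,\dots\}$. For $\ab\in\NN^V$ we set
\[
\ab(J)=\sum_{i\in J}a_i,\qquad |\ab|=\ab(V),\qquad \omega_G(\ab)=\max\{\ab(K): K\text{ is a clique of }G\}.
\]
The clique number is $\omega(G)=\omega_G(1,\dots,1)$, and $G$ is \textit{perfect} if every $G_J$ can be colored with $\omega(G_J)$ colors. For $\nb\in\NN^V$, the \textit{replication} $G(\nb)$ is obtained by replacing each vertex $i$ by a clique of size $n_i$, two such cliques being completely joined when the original vertices are adjacent.

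\begin{Proposition}[\cite{Lovasz,Chvatal}]\label{prop:perfect}
Let $G$ be perfect. Then $\overline G$ and all $G(\nb)$ are perfect, and
\[
\Qc_G=\{\xb\in\RR^V_{\ge0}: \xb(K)\le1\text{ for every clique $K$ of $G$}\}.
\]
\end{Proposition}

By \cite{KOS}, the polytope $\Qc_G^\pm$ is reflexive when $G$ is perfect. The general case is reduced to these polytopes by the following formula.

\begin{Proposition}[{\cite[Theorem 0.1]{OT}}]\label{prop:average}
If $\Pc$ satisfies \eqref{eq:pieces}, then
\[
h^*(\Pc,t)=2^{-d}\sum_{\varepsilon\in\{-1,1\}^d}h^*(\Qc_{G_\varepsilon}^\pm,t).
\]
\end{Proposition}

A \textit{hole} is an induced cycle of length at least $4$, and an \textit{antihole} is the complement of a hole. A \textit{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. Two nonadjacent vertices $i,j$ form an \textit{even pair} if every induced path between them has even length. The graph $G/ij$ is obtained by replacing $i$ and $j$ by one vertex adjacent to all their neighbors.

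\begin{Proposition}[Maffray--Trotignon \cite{MT}]\label{prop:MT}
An Artemis graph $G$ that is not complete has an even pair $i,j$ such that $G/ij$ is Artemis. Every Artemis graph is perfect.
\end{Proposition}

\section{Local $h^*$-polynomials of perfect graphs}\label{sec:local}

In this section, we set up the calculus used in both main proofs. Let $G$ be a graph with vertex set $V$ and $d=|V|$, and take a variable $z_i$ for each $i\in V$. Let $\Lambda=\QQ[[t,y,y']]$; the variables $y,y'$ are needed only in Section~\ref{sec:counter}. For $\tau\in t\Lambda$, define
\[
T_{G,\tau}\Bigl(\sum_{\ab\in\NN^V}c_\ab\zb^\ab\Bigr)=\sum_{\ab\in\NN^V}c_\ab\,\tau^{\omega_G(\ab)}\quad(c_\ab\in\Lambda),
\qquad Y_\tau(z)=\frac{z-\tau}{1-z}.
\]
Since $\omega_G(\ab)\ge\max_ia_i$, the map $T_{G,\tau}:\Lambda[[\zb]]\to\Lambda$ is well defined and continuous. We abbreviate $T_G=T_{G,t}$ and $Y=Y_t$. The \textit{local $h^*$-polynomial} of a perfect graph $G$ is
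\[
\ell_G(t)=T_G\Bigl(\prod_{i\in V}Y(z_i)\Bigr).
\]
For the graph without vertices, $\ell_G=1$. The value of $\omega_{G(\nb)}$ depends only on the total weight of each replicated clique. Hence
\begin{equation}\label{eq:replication}
\ell_{G(\nb)}(t)=T_G\Bigl(\prod_{i\in V}Y(z_i)^{n_i}\Bigr).
\end{equation}

The next proposition is an instance of Stanley's theory of local $h$-vectors \cite{Stanley}, whose use for $\gamma$-vectors is due to Athanasiadis \cite{Ath}.

\begin{Proposition}\label{prop:local}
Let $G$ be a perfect graph with $d$ vertices.
\begin{itemize}
\item[(a)] $h^*(\Qc_G^\pm,t)=\sum_{J\subset V}2^{|J|}(1+t)^{d-|J|}\ell_{G_J}(t)$.
\item[(b)] $\ell_G$ is a polynomial, $t^d\ell_G(1/t)=\ell_G(t)$, and $t^{\omega(G)}$ divides $\ell_G$.
\item[(c)] The coefficients of $\ell_G$ are nonnegative.
\end{itemize}
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:perfect}, a point $\ab\in\NN^V$ lies in $m\Qc_G$ if and only if $\omega_G(\ab)\le m$. Therefore
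\[
h^*(\Qc_G,t)=T_G\Bigl(\prod_i\frac{1-t}{1-z_i}\Bigr),\qquad
h^*(\Qc_G^\pm,t)=T_G\Bigl(\prod_i\frac{(1-t)(1+z_i)}{1-z_i}\Bigr).
\]
The factors in these products are $1+Y(z_i)$ and $(1+t)+2Y(z_i)$, respectively. Expanding the second product gives (a). The first two claims of (b) follow from (a) by induction on $d$, since $\Qc_G^\pm$ is reflexive.

We have $Y(z)=-t+(1-t)(z+z^2+\cdots)$. Thus, if $\ab$ has $j$ zero entries, then $t^j$ divides the coefficient of $\zb^\ab$ in $\prod_iY(z_i)$. Since $\omega_G(\ab)+j\ge\omega(G)$, the last claim of (b) follows.

Finally, every pulling triangulation of $\Qc_G$ is unimodular \cite{OH}. Pulling the origin first gives a cone over a complex $\Gamma$, which projects radially to a geometric triangulation of the simplex with vertices $\eb_i$. The restriction of $\Gamma$ to the face indexed by $J$ has $h$-polynomial $h^*(\Qc_{G_J},t)$. The first formula above gives $\ell_G=\sum_J(-1)^{d-|J|}h^*(\Qc_{G_J},t)$. So $\ell_G$ is the local $h$-polynomial of $\Gamma$, and local $h$-polynomials of geometric triangulations have nonnegative coefficients \cite{Stanley}.
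\end{proof}

By (b) we can write $\ell_G(t)=\sum_k\xi_k(G)\,t^k(1+t)^{d-2k}$, where $\xi_k(G)=0$ unless $0\le k\le d/2$. Then (a) reads as follows.

\begin{Corollary}\label{cor:gamma}
Let $G$ be a perfect graph with $d$ vertices. Then
\[
\gamma_k(\Qc_G^\pm)=\sum_{J\subset V}2^{|J|}\xi_k(G_J).
\]
In particular, if $d$ is even, then $\gamma_{d/2}(\Qc_G^\pm)=(-1)^{d/2}\,2^d\,\ell_G(-1)$.
\end{Corollary}

For a graph $H$, let $\Sc(H)\subset\NN^{V(H)}$ be the monoid generated by the vectors $\eb_i+\eb_j$, where $ij$ is an edge of $H$. The following is a local form of the formula of \cite{OTinterior} for symmetric edge polytopes of type B. We include a short proof.

\begin{Proposition}\label{prop:bip}
Let $H$ be a bipartite graph, $\nb\in\NN^{V(H)}$ and $\tau\in t\Lambda$. Then
\[
T_{\overline H,\tau}\Bigl(\prod_iY_\tau(z_i)^{n_i}\Bigr)=
\begin{cases}\tau^{|\nb|/2}&\text{if }\nb\in\Sc(H),\\0&\text{otherwise.}\end{cases}
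\]
\end{Proposition}

\begin{proof}
It is enough to treat $\tau=t$. By \eqref{eq:replication}, the left-hand side is $\ell_G$ for $G=\overline H(\nb)$. The graph $\overline G$ is bipartite with $d=|\nb|$ vertices, and it has a perfect matching if and only if $\nb\in\Sc(H)$. By K\H{o}nig's theorem $\omega(G)\ge d/2$, with equality exactly in that case. So Proposition~\ref{prop:local}(b) shows that $\ell_G=0$ if $\nb\notin\Sc(H)$, and that $\ell_G$ is a constant multiple of $t^{d/2}$ otherwise.

To find the constant, note that $\omega_G(\ab)\ge|\ab|/2$. If $\ab$ has $j$ zero entries, then the term $\zb^\ab$ contributes to $\ell_G$ only in degrees at least $j+|\ab|/2\ge(d+j)/2$. Hence only $\ab=(1,\dots,1)$ contributes to $t^{d/2}$, and it contributes $1$.
\end{proof}

\section{Unconditional reflexive polytopes with negative $\gamma$-coefficients}\label{sec:counter}

In this section, we prove Theorem~\ref{thm:counter}. Fix $r,s\ge1$ and put $N=r+s-1$.

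\subsection{The graphs $G_{r,s}$}
Let $H$ be the bipartite graph formed by two vertices $p,p'$ and $N$ internally disjoint paths
\[
p,\ v_{j,1},\ v_{j,2},\ v_{j,3},\ v_{j,4},\ p'\qquad(1\le j\le N).
\]
(Graphs made of parallel paths also underlie the examples of \cite{Ferroni}, although the polytopes and the computation there are different.) The sets
\[
K=\{p,p'\}\cup\{v_{j,3}:1\le j\le N\},\qquad K'=\{p,p'\}\cup\{v_{j,2}:1\le j\le N\}
\]
are cliques of $\overline H$. Let $G_0$ be obtained from $\overline H$ by adding two nonadjacent vertices $c$ and $c'$, with neighborhoods $K$ and $K'$, respectively. We define $G_{r,s}$ to be the replication of $G_0$ in which $p$ and $p'$ have multiplicity $s-1$, the vertices $c$ and $c'$ have multiplicity $s$, and all other vertices have multiplicity $1$.

The graph $G_{r,s}$ has $4N+4s-2=4r+8s-6$ vertices. Adding a vertex whose neighborhood is a clique preserves perfection, since that vertex can be colored last. Hence $G_{r,s}$ is perfect by Proposition~\ref{prop:perfect}. The graph $G_0$ is covered by the three cliques $K\cup\{c\}$, $K'\cup\{c'\}$ and $\{v_{j,1},v_{j,4}:1\le j\le N\}$, while $\{c,c',v_{1,1}\}$ is stable. So $G_{r,s}$ has stability number $3$.

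\subsection{A formula for the local $h^*$-polynomial}
Put $n_p=n_{p'}=s-1$ and $n_v=1$ for the other vertices $v$ of $H$, and let
\[
L=T_{G_0}\left(\frac{\prod_{v\in V(H)}Y(z_v)^{n_v}}{(1-yY(z_c))(1-y'Y(z_{c'}))}\right)\in\Lambda .
\]
By \eqref{eq:replication}, the coefficient of $(yy')^s$ in $L$ is $\ell_{G_{r,s}}(t)$. We will use the following elements of $\Lambda$:
\[
D=1-tyy',\quad E=\frac{y+y'+(1+t)yy'}{D},\quad q=\frac{1+y}{1+ty},\quad q'=\frac{1+y'}{1+ty'},\quad\tau=tqq' .
\]
They satisfy $D(1+E)=(1+y)(1+y')$ and $D(1+tE)=(1+ty)(1+ty')$. Consequently,
\begin{equation}\label{eq:tau}
\tau=\frac{t(1+E)}{1+tE},\qquad 1-\tau=\frac{1-t}{1+tE}.
\end{equation}
To each vertex $v$ of $H$ we attach $\kappa_v\in\Lambda$ and $\phi_v(Z)\in\Lambda[[Z]]$ as follows:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
v&p,\ p'&v_{j,1},\ v_{j,4}&v_{j,2}&v_{j,3}\\\hline
\kappa_v&\dfrac1{1+E}&1+tE&\dfrac{1+ty}{1+y'}&\dfrac{1+ty'}{1+y}\\
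\phi_v(Z)&\dfrac Z{1+EZ}&tE+Z&\dfrac{ty+Z}{1+y'Z}&\dfrac{ty'+Z}{1+yZ}
\end{array}
\]
As usual, $[Z^k]F$ denotes the coefficient of $Z^k$ in $F$. The first step is to eliminate $c$ and $c'$.

\begin{Lemma}\label{lem:eliminate}
One has
\[
DL=\sum_{\kb\in\Sc(H)}\tau^{|\kb|/2}\prod_{v\in V(H)}\kappa_v^{k_v}\,[Z^{k_v}]\phi_v(Z)^{n_v}.
\]
\end{Lemma}

\begin{proof}
We have
\[
\frac1{1-yY(z)}=\frac{1-z}{(1+ty)(1-qz)},
\]
so the coefficients of $z^0,\dots,z^k$ in this series add up to $q^k/(1+ty)$. Let $\ab\in\NN^{V(H)}$ and $M=\omega_{\overline H}(\ab)$. Then
\[
\omega_{G_0}(\ab,a_c,a_{c'})=\max\{M,\ a_c+\ab(K),\ a_{c'}+\ab(K')\}.
\]
Using $t^\omega=(1-t)\sum_{m\ge\omega}t^m$ and \eqref{eq:tau}, we obtain
\begin{align*}
T_{G_0}\left(\frac{\zb^\ab}{(1-yY(z_c))(1-y'Y(z_{c'}))}\right)
&=(1-t)\sum_{m\ge M}t^m\,\frac{q^{m-\ab(K)}\,q'^{\,m-\ab(K')}}{(1+ty)(1+ty')}\\
&=\frac{\tau^M}{D}\,q^{-\ab(K)}q'^{\,-\ab(K')}.
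\end{align*}
It follows that $DL=T_{\overline H,\tau}\bigl(\prod_vY(\zeta_vz_v)^{n_v}\bigr)$, where $\zeta_v$ equals $1/(qq')$, $1$, $1/q'$, $1/q$ in the four columns of the table, respectively.

Let $Z=Y_\tau(z)$, so that $z=(Z+\tau)/(1+Z)$. Then
\[
Y(\zeta z)=\frac{(\zeta\tau-t)+(\zeta-t)Z}{(1-\zeta\tau)+(1-\zeta)Z}.
\]
We claim that this equals $\phi_v(\kappa_vZ)$ for $\zeta=\zeta_v$. For $\zeta=1/(qq')=t/\tau$ and for $\zeta=1$, this is immediate from \eqref{eq:tau}. For $\zeta=1/q$, the numerator and the denominator are $1-t$ times
\[
\frac{ty'}{1+ty'}+\frac Z{1+y}\qquad\text{and}\qquad\frac1{1+ty'}+\frac{yZ}{1+y},
\]
respectively. The case $\zeta=1/q'$ is symmetric. Now expand the product in powers of the series $Y_\tau(z_v)$ and apply Proposition~\ref{prop:bip}.
\end{proof}

Next, we evaluate the sum over $\Sc(H)$. With new variables $x,x'$, put
\begin{gather*}
\rho_0=t^3(x+E)(x'+E),\qquad
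\rho_1=\rho_0+t^2D\bigl((1+E)(1+tE)-txx'\bigr),\\
\eta=\frac{(1+E)(1+tE)}{txx'} .
\end{gather*}
Expressions in $x,x'$ are expanded as Laurent series in $1/x$ and $1/x'$, and $\CT$ denotes the coefficient of $x^0x'^{\,0}$.

\begin{Lemma}\label{lem:CT}
One has
\[
DL=\CT\left((x+E)^{1-s}(x'+E)^{1-s}\Bigl(\sum_{j\ge0}\eta^j\rho_0^N-\sum_{j\ge1}\eta^j\rho_1^N\Bigr)\right).
\]
\end{Lemma}

\begin{proof}
Define the weight of $\kb\in\Sc(H)$ to be
\[
x^{k_p}x'^{\,k_{p'}}\,\tau^{|\kb|/2}\prod_v\kappa_v^{k_v}\prod_{v\ne p,p'}[Z^{k_v}]\phi_v(Z),
\]
and let $\Pi$ be the sum of all weights. A weight vanishes unless $k_v\le1$ for all $v=v_{j,1},v_{j,4}$, so $\Pi$ is a polynomial in $x,x'$. Since $[Z^k]\phi_p(Z)^{s-1}=\CT\,x^k(x+E)^{1-s}$, Lemma~\ref{lem:eliminate} gives
\[
DL=\CT\bigl((x+E)^{1-s}(x'+E)^{1-s}\,\Pi\bigr).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:Pi}
(1-\eta)\,\Pi=\rho_0^N-\eta\rho_1^N .
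\end{equation}

Every $\kb\in\Sc(H)$ is the degree vector of an assignment of nonnegative multiplicities to the edges of $H$. For any such assignment, $\tau^{|\kb|/2}\prod_v\kappa_v^{k_v}$ is the product of the factors $\tau\kappa_v\kappa_w$ over the edges $vw$, taken with multiplicity. So the weight splits into a product over the $N$ paths. On a path, the first, third and fifth edges have factor $t$, and the factors of the second and fourth edges have product $t^2(1+E)(1+tE)$.

Consider one path, with multiplicities $(m_1,\dots,m_5)$ read from $p$ to $p'$. We may assume that $m_1+m_2\le1$ and $m_4+m_5\le1$. The coefficients of $\phi_{v_{j,2}}$ and $\phi_{v_{j,3}}$ are
\[
f_0=ty,\quad f_k=D(-y')^{k-1}\qquad\text{and}\qquad g_0=ty',\quad g_k=D(-y)^{k-1}\qquad(k\ge1).
\]
Summing geometric series, we find
\begin{gather*}
\sum_{m\ge0}t^mf_mg_m=t^2yy'+tD=t,\qquad \sum_{m\ge0}t^mf_{m+1}g_{m+1}=D,\\
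\sum_{m\ge0}t^mf_{m+1}g_m=\sum_{m\ge0}t^mf_mg_{m+1}=0 .
\end{gather*}
Hence the total weight of the assignments on this path is
\[
\begin{cases}
(tE+tx)(tE+tx')\,t=\rho_0&\text{for }m_2=m_4=0,\\
0&\text{for }m_2\ne m_4,\\
t^2D(1+E)(1+tE)&\text{for }m_2=m_4=1.
\end{cases}
\]

Two assignments on the path give the same degrees to its four interior vertices if and only if they differ by a multiple of $(1,-1,1,-1,1)$. If they are distinct, then they are
\[
(0,1,m,1,0)\qquad\text{and}\qquad(1,0,m+1,0,1)
\]
for some $m\ge0$. Call the former \textit{inner} and the latter \textit{outer}. The weight of the inner assignment is $\eta$ times that of the outer one. By the list above, the inner assignments have total weight $t^2D(1+E)(1+tE)$, so the outer ones have total weight $t^3Dxx'$. Thus the assignments that are not inner have total weight $\rho_0$, and those that are not outer have total weight $\rho_1$.

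Now fix the degrees at the interior vertices of all the paths, in such a way that each path admits an assignment, and suppose that exactly $h$ paths admit two. Then exactly $h+1$ vectors $\kb\in\Sc(H)$ have these degrees, because $(k_p,k_{p'})$ is determined by the number of inner paths. Their weights are $w,w\eta,\dots,w\eta^h$, where $w$ belongs to the assignment with no inner path and $w\eta^h$ to the assignment with no outer path. Their sum, multiplied by $1-\eta$, is $w-\eta\cdot w\eta^h$. Summing over all choices of the degrees gives \eqref{eq:Pi}.
\end{proof}

\subsection{The last $\gamma$-coefficient}
We now prove Theorem~\ref{thm:counter}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Only finitely many $j$ contribute to the constant term in Lemma~\ref{lem:CT}, which is therefore a polynomial in $t^{\pm1}$, $D$ and $E$. So we may set $t=-1$. At the same time, multiply each of $y,y',x,x'$ by $\sqrt{-1}$. Then $D$ and $E$ become $\bar D$ and $\sqrt{-1}\,\bar E$, where
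\[
\bar D=1-yy',\qquad \bar E=\frac{y+y'}{1-yy'},
\]
and $\eta,\rho_0,\rho_1$ become
\begin{gather*}
\bar\eta=\frac{1+\bar E^2}{xx'},\qquad\bar\rho_0=(x+\bar E)(x'+\bar E),\\
\bar\rho_1=yy'xx'+\bar E(x+x')+\bar E^2+\bar D(1+\bar E^2).
\end{gather*}
The coefficient of $(yy')^s$ in $L$ is multiplied by $(-1)^s$, and the factor $(x+E)^{1-s}(x'+E)^{1-s}$ produces the sign $(-1)^{s-1}$. Since $d/2=2r+4s-3$ is odd, Corollary~\ref{cor:gamma} yields
\[
2^{-d}\gamma_{d/2}(\Qc^\pm_{G_{r,s}})=-\ell_{G_{r,s}}(-1)=S_0-S_1,
\]
where
\[
S_i=[(yy')^s]\,\CT\Bigl(\bar D^{-1}(x+\bar E)^{1-s}(x'+\bar E)^{1-s}\sum_{j\ge i}\bar\eta^{\,j}\bar\rho_i^{\,N}\Bigr)\qquad(i=0,1).
\]

First, we compute $S_0$. As $N+1-s=r$, the constant term is $\bar D^{-1}$ times
\[
\sum_j\binom rj^2(1+\bar E^2)^j\bar E^{2(r-j)}=\sum_k\binom rk\binom{r+k}k\bar E^{2k}.
\]
Here we used $\sum_i\binom ri^2\binom{r-i}{k-i}=\binom rk\sum_i\binom ri\binom ki=\binom rk\binom{r+k}k$. Moreover,
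\[
[(yy')^s]\frac{(y+y')^{2k}}{(1-yy')^{2k+1}}=\binom{2k}k\binom{s+k}{2k}=\binom sk\binom{s+k}k .
\]
Hence $S_0=A(r,s)$.

Second, we compute $S_1$. Give $y,y'$ degree $1$ and $x,x'$ degree $-1$. The homogeneous component of lowest degree of $\bar\rho_1$ is
\[
R=1+(y+y')(x+x')+yy'xx',
\]
of degree $0$. Those of $\bar D^{-1}$, $\bar\eta$, $x+\bar E$ and $x'+\bar E$ are $1$, $(xx')^{-1}$, $x$ and $x'$. So the lowest component of the series defining $S_1$ is $(xx')^{-s}R^N$. Its degree is $2s$, which is also the degree of $(yy')^s$. Therefore $S_1=[(yy'xx')^s]R^N$. To obtain this monomial, we choose the middle term of $R$ from $2k$ factors, the last term from $s-k$ factors, and $1$ from the other $r-1-k$ factors. Thus
\[
S_1=\sum_k\frac{N!}{(2k)!\,(s-k)!\,(r-1-k)!}\binom{2k}k^2=B(r,s).
\]

Finally, let $(r,s)=(31,13)$. Write $A(31,13)=\sum_{k=0}^{13}a_k$ and $B(31,13)=\sum_{k=0}^{13}b_k$ as in their definitions, with the factor $\binom{43}{13}$ included in $b_k$. Then $a_{13}/b_{13}=22/9$, and
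\[
\frac{a_{k-1}}{a_k}=\frac{k^4}{(32-k)(31+k)(14-k)(13+k)},\qquad
\frac{b_{k-1}}{b_k}=\frac{k^3}{2(2k-1)(31-k)(14-k)}.
\]
These ratios give the following bounds:
\[
\begin{array}{c|ccccccc}
k&13&12&11&10&9&8&7\\\hline
a_k/a_{13}\le&1&1.3140&0.6337&0.1461&0.0177&0.0012&0.00004\\
b_k/b_{13}\ge&1&2.4411&2.4131&1.2745&0.3993&0.0778&0.0096
\end{array}
\]
Since $a_{k-1}/a_k<1/2$ for $k\le7$, we have $a_0+\dots+a_7<0.0001\,a_{13}$. Hence
\[
A(31,13)<3.1128\,a_{13}<7.61\,b_{13}<7.6154\,b_{13}\le B(31,13),
\]
as desired.
\end{proof}

\begin{Example}
The graph $G_{1,1}$ is the path with six vertices. Lemma~\ref{lem:CT} gives $\ell_{G_{1,1}}=t^2(1+t)^2+4t^3$, in agreement with $A(1,1)-B(1,1)=5-1$.

More generally, the diagonal $r=s=n$ shows why the sign changes. The numbers $A(n,n)=5,73,1445,\dots$ are the Ap\'ery numbers, whose exponential growth rate is $(1+\sqrt2)^4=33.97\ldots$. The numbers $B(n,n)=1,15,310,\dots$ count the walks of length $2n-1$ between two adjacent points of the lattice $\ZZ^3$, and their growth rate is $36$.
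\end{Example}

\begin{Corollary}\label{cor:many}
For each of the following, there is a perfect graph $G$ of stability number $3$ such that $\Qc_G^\pm$ has the stated property.
\begin{itemize}
\item[(a)] Given $d\ge222$, the dimension is $d$ and $\gamma_{111}<0$.
\item[(b)] Given $k\ge111$, one has $\gamma_k<0$.
\item[(c)] Given $m\ge1$, at least $m$ of the $\gamma$-coefficients are negative.
\end{itemize}
\end{Corollary}

\begin{proof}
The join of two graphs is their disjoint union together with all edges between them. It preserves perfection, and its stability number is the larger of the two. The function $\omega_G$ is additive under joins, so $h^*(\Qc_G^\pm,t)$ and the $\gamma$-polynomial are multiplicative.

The $\gamma$-polynomial $g(t)$ of $\Qc_{G_{31,13}}^\pm$ has degree $111$, constant term $1$ and a negative leading coefficient. One vertex has $\gamma$-polynomial $1$, and two nonadjacent vertices have $\gamma$-polynomial $1+4t$. Repeated joins with these graphs give (a) and (b). Finally, $g$ has a positive root. By Descartes' rule of signs, the coefficients of $g^{2m}$ change sign at least $2m$ times. This proves (c).
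\end{proof}

\begin{Remark}\label{rem:sharp}
Call a graph \textit{forbidden} if it is a prism, or a hole or antihole of length at least $5$. A forbidden graph has no vertex whose closed neighborhood is contained in that of another vertex. Hence a forbidden induced subgraph of $G_{r,s}$ contains no copy of $c$ or $c'$ and no two copies of one vertex. It is thus an induced subgraph of $\overline H$. The only forbidden graphs with bipartite complement are the even antiholes, and all cycles of $H$ have length $10$. So the antihole of length $10$ is the only forbidden graph that occurs in $G_{31,13}$.

This antihole prevents the toric ideals of $\Qc_{G_{31,13}}$ and $\Qc_{G_{31,13}}^\pm$ from being generated by quadrics \cite{OST,MMOT}. Our example therefore has no flag regular unimodular triangulation, and it does not contradict Gal's conjecture \cite{Gal}.
\end{Remark}

\section{Classes of graphs with $\gamma$-positive unconditional polytopes}\label{sec:positive}

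In this section, we prove Theorem~\ref{thm:positive}. By Corollary~\ref{cor:gamma}, the task is to show that the numbers $\xi_k(G)$ are nonnegative. Let $Y_1=Y(z_1)$ and $Y_2=Y(z_2)$. Substituting $z_i=(t+Y_i)/(1+Y_i)$ gives the two identities on which the proofs rest:
\begin{align}
Y_1Y_2&=Y(z_1z_2)\,(Y_1+Y_2+1+t)+t,\label{eq:add1}\\
Y(z_1z_2/t)&=\frac{Y_1+Y_2+(1+t)Y_1Y_2/t}{1-Y_1Y_2/t}.\label{eq:add2}
\end{align}

\subsection{Artemis graphs}
For nonadjacent vertices $i,j$ of $G$, let $G^i$ be the graph obtained by joining $i$ to $j$ and to every neighbor of $j$. Define $G^j$ symmetrically. Note that $G^i-i=G-i$ and $G^i-j\cong G/ij$.

The next recursion is modeled on the effect of an edge subdivision on local $h$-polynomials \cite[Section 6]{Ath}, and \eqref{eq:add1} has the shape of the reduction rule in the subdivision algebra \cite{Meszaros}. The recursion makes sense as an identity of power series for arbitrary graphs.

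\begin{Proposition}\label{prop:even}
If $i,j$ is an even pair of $G$, then
\[
\ell_G=\ell_{G^i}+\ell_{G^j}+(1+t)\,\ell_{G/ij}+t\,\ell_{G-i-j}.
\]
\end{Proposition}

\begin{proof}
We claim that $\omega_{G^i}(\ab)=\omega_G(\ab+a_i\eb_j)$ for all $\ab$. Let $C$ be a clique of $G$. If $j\in C$, then $C\cup\{i\}$ is a clique of $G^i$; otherwise $C$ is one. This proves the inequality $\ge$.

Conversely, let $C$ be a clique of $G^i$. If $i\notin C$, then $C$ is a clique of $G$. If $i\in C$, then every vertex of $C'=C\setminus\{i,j\}$ is adjacent in $G$ to $i$ or to $j$. As there is no induced path of length $3$ from $i$ to $j$, one of $C'\cup\{i\}$ and $C'\cup\{j\}$ is a clique of $G$. If $C'\cup\{j\}$ is a clique, then its weight for $\ab+a_i\eb_j$ is at least $\ab(C)$. If it is not, then $j\notin C$, and $C=C'\cup\{i\}$ is a clique of $G$. This proves the claim.

Put $W=\prod_{v\ne i,j}Y(z_v)$. By the claim,
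\[
T_G\bigl(Y(z_iz_j)Y(z_j)W\bigr)=\ell_{G^i},\qquad T_G\bigl(Y(z_iz_j)W\bigr)=\ell_{G^i-j}=\ell_{G/ij}.
\]
By symmetry $T_G(Y(z_iz_j)Y(z_i)W)=\ell_{G^j}$, and clearly $T_G(W)=\ell_{G-i-j}$. Now apply \eqref{eq:add1} to $Y(z_i)Y(z_j)$.
\end{proof}

\begin{Theorem}\label{thm:artemis}
If $G$ is an Artemis graph, then $\xi_k(G)\ge0$ for all $k$.
\end{Theorem}

\begin{proof}
We use induction on the number $d$ of vertices and, for fixed $d$, on the number of nonadjacent pairs. If $G$ is complete, then $\ell_G=Y(t)^d$, which is $1$ for $d=0$ and $0$ otherwise. If not, choose an even pair $i,j$ as in Proposition~\ref{prop:MT}. Then $G/ij$ and $G-i-j$ are Artemis.

In $G^i$, the closed neighborhood of $j$ is contained in that of $i$. As noted in Remark~\ref{rem:sharp}, a forbidden induced subgraph of $G^i$ cannot then contain both vertices. So it lies in $G-i$ or in $G/ij$, and it follows that $G^i$ is Artemis. The same holds for $G^j$. Both graphs have more edges than $G$. Proposition~\ref{prop:even} now gives
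\[
\xi_k(G)=\xi_k(G^i)+\xi_k(G^j)+\xi_k(G/ij)+\xi_{k-1}(G-i-j)\ge0.\qedhere
\]
\end{proof}

\subsection{Incomparability graphs}
Let $P$ be a poset on $[d]$. Its \textit{incomparability graph} $G$ has the antichains of $P$ as its cliques, and it is perfect. As in Fulkerson's proof of Dilworth's theorem \cite{Fulkerson}, let $H_P$ be the bipartite graph with vertices $i^+,i^-$ for $i\in[d]$, and with an edge $i^+j^-$ whenever $i<_Pj$.

\begin{Theorem}\label{thm:incomparability}
Let $G$ be the incomparability graph of $P$. Then $\xi_k(G)$ is the number of $\nb\in\Sc(H_P)$ such that
\begin{itemize}
\item[(i)] $(n_{i^+},n_{i^-})\ne(0,0)$ and $|n_{i^+}-n_{i^-}|\le1$ for every $i$;
\item[(ii)] $n_{i^+}\ne n_{i^-}$ for exactly $2k$ elements $i$.
\end{itemize}
In particular, $\xi_k(G)\ge0$.
\end{Theorem}

\begin{proof}
Write $F=\overline{H_P}$. We first show that
\begin{equation}\label{eq:split}
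\omega_F(\ab,\ab)=|\ab|+\omega_G(\ab)\qquad(\ab\in\NN^d).
\end{equation}
If $I^+\cup J^-$ is a clique of $F$, then $I\cap J$ is an antichain, and the weight of the clique is $\ab(I\cup J)+\ab(I\cap J)$. This proves the inequality $\le$. Conversely, let $I$ and $J$ be the up-set and the down-set generated by a maximal antichain. Then $I^+\cup J^-$ is a clique of $F$, the union $I\cup J$ is $[d]$, and $I\cap J$ is the given antichain. This proves \eqref{eq:split}.

We may assume that $i<_Pj$ implies $i<j$. Put $\theta_{i^+}=i/d$ and $\theta_{i^-}=(d+1-i)/d$. By Proposition~\ref{prop:perfect} the vector $\theta$ lies in $\Qc_{H_P}$, and so $\omega_F(\bb)\ge\langle\theta,\bb\rangle$ for all $\bb$. Give $t^m\zb^\bb$, where $m\in\ZZ$, the order $m+\langle\theta,\bb\rangle$. Consider the ring of formal sums of such monomials having finitely many terms below any given order. The map $T_F$ does not decrease orders, so it extends continuously to this ring.

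The monomial $z_{i^+}z_{i^-}/t$ has order $1/d>0$, and \eqref{eq:split} gives
\[
\ell_G=T_F\Bigl(\prod_iY(z_{i^+}z_{i^-}/t)\Bigr).
\]
Let $Y_\pm=Y(z_{i^\pm})$. Since $\theta_{i^\pm}\le1$, the series $Y_+Y_-/t$ also has order $1/d$. Hence \eqref{eq:add2} yields the convergent expansion
\[
Y(z_{i^+}z_{i^-}/t)=(Y_++Y_-)\sum_{m\ge0}\frac{(Y_+Y_-)^m}{t^m}+(1+t)\sum_{m\ge1}\frac{(Y_+Y_-)^m}{t^m}.
\]
Multiply these expansions over all $i$ and apply Proposition~\ref{prop:bip}. The nonzero terms are indexed by the $\nb\in\Sc(H_P)$ that satisfy (i). For such an $\nb$, the number of $i$ with $n_{i^+}\ne n_{i^-}$ is even, say $2k$, and the corresponding term is
\[
t^{|\nb|/2-\sum_i\min(n_{i^+},n_{i^-})}(1+t)^{d-2k}=t^k(1+t)^{d-2k}.
\]
The sum converges and $k\le d/2$, so there are only finitely many terms. The theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}
By Proposition~\ref{prop:average} and Corollary~\ref{cor:gamma},
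\[
\gamma_k(\Pc)=\sum_{\varepsilon\in\{-1,1\}^d}\ \sum_{J\subset[d]}2^{|J|-d}\,\xi_k\bigl((G_\varepsilon)_J\bigr).
\]
Both classes in (a) are closed under taking induced subgraphs, so (a) follows from Theorems~\ref{thm:artemis} and~\ref{thm:incomparability}.

For (b), let $G$ be any perfect graph. If $\omega(G)\le2$, then $G$ is bipartite and hence Artemis, so all $\xi_k(G)$ are nonnegative. If $\omega(G)\ge3$, then Proposition~\ref{prop:local} shows that $\xi_k(G)=0$ for $k\le2$ and that $\xi_3(G)=[t^3]\ell_G\ge0$. \qed

\medskip

We have not determined the smallest counterexample, and we end with this problem.

\begin{Question}
What is the least dimension in which Conjecture~\ref{conj} fails, and what is the least $k$ for which $\gamma_k$ can be negative? By Theorems~\ref{thm:counter} and~\ref{thm:positive}, the first number lies between $8$ and $222$, and the second between $4$ and $111$.
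\end{Question}

\end{document}
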